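\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}

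\title{Sub-Gaussian Moment Tensors in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sample moment tensors of sub-Gaussian vectors in an arbitrary norm. Our first result extends Talagrand's sub-Gaussian comparison theorem from linear maps to polynomials. It gives two-sided, dimension-free estimates for the largest $L_q$ norm, over the sub-Gaussian class, of any vector-valued polynomial and of the error of a sample moment tensor. Our second result identifies the leading constant for each distribution. The order-$p$ sample moment tensor of $N$ observations in $\R^d$ can be coupled to its Gaussian limit, with an error that is small in all norms at once, as soon as $N\gg d^{p-1}$ for $p\ge3$ and $N\gg d\log d$ for $p=2$. Both thresholds are optimal. The proofs rest on a representation of sub-Gaussian tensor powers by Hermite tensors with a random covariance, and on a matrix concentration inequality without logarithmic loss for incoherent summands of arbitrary rank.
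\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_N$ be independent copies of a centered sub-Gaussian vector $X\in\R^d$, and let
\begin{equation}\label{eq:SN}
S_N:=\frac1{\sqrt N}\sum_{i=1}^N\big(X_i^{\otimes p}-\E X^{\otimes p}\big).
\end{equation}
Sharp bounds for $S_N$ have been found one norm at a time: for the operator norm in \cite{KL,ACS,AV}, and recently for the Frobenius norm by Chen and Sanz-Alonso \cite{CS}. For $p=1$ no case analysis is needed, because Talagrand's comparison theorem \cite{Tal} reduces every norm to the Gaussian case. For $p\ge2$ this reduction is false, as the parity effect found in \cite{CS} shows. This paper answers two questions about an arbitrary norm of $S_N$.

The first is what replaces the comparison theorem. Theorem~\ref{thm:comp} shows that, for all polynomials and all norms, the extremal sub-Gaussian vectors are, up to constants, of the form $G+V^{1/2}G'$. Here $G,G'$ are independent standard Gaussian vectors, and the matrix $0\preceq V\preceq I$ may depend on $G$. The resulting estimates are two-sided and dimension-free, and they hold at every sample size.

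The second is how many observations are needed before all norms of $S_N$ agree, to leading order, with those of its Gaussian limit. Theorem~\ref{thm:clt} shows that the answer is $d^{p-1}$ for $p\ge3$, with no logarithmic factor, and $d\log d$ for $p=2$. Neither independent coordinates nor a functional inequality is assumed.

\paragraph{Notation}
The symbols $\lesssim$ and $\asymp$ hide universal constants, and $\lesssim_p$ hides a constant depending only on $p$. We write $A\approx B$ if $C^{-p}B\le A\le C^pB$ for a universal $C$. The space of symmetric order-$p$ tensors over $\R^d$ is $\Sym^p$. Euclidean and Frobenius norms are written $|\cdot|$, and the operator and Schatten norms of a matrix are $\|\cdot\|_\op$ and $\|\cdot\|_{S_t}$. The symbol $\|\cdot\|$ is an arbitrary seminorm on a finite-dimensional space, and $\|Y\|_{L_q}=(\E\|Y\|^q)^{1/q}$; for scalars we use the absolute value. For a symmetric matrix $U$ and a tensor $T$, we let $U^a\odot T$ be the symmetrization of $U^{\otimes a}\otimes T$. Throughout, $G,G'$ are independent standard Gaussian vectors in $\R^d$, and $\eps_1,\eps_2,\dots$ are random signs independent of everything else.

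\section{Main results}\label{sec:main}

Subsection~\ref{sub:comp} presents the comparison theorem and the representation behind it. Subsection~\ref{sub:clt} presents the Gaussian approximation. They are proved in Sections~\ref{sec:comp} and~\ref{sec:clt}.

\subsection{Comparison of polynomials}\label{sub:comp}

A centered vector $X$ with covariance $\Sigma$ is \emph{$K$-sub-Gaussian} if $\|\langle v,X\rangle\|_{\psi_2}\le K\|\langle v,X\rangle\|_{L_2}$ for all $v$. Write $X\cx Y$ if $\E\varphi(X)\le\E\varphi(Y)$ for all convex $\varphi$, and let
\[
\cC:=\{X:\ X\cx G\}.
\]
Every $X\in\cC$ satisfies $\E e^{\langle v,X\rangle}\le e^{|v|^2/2}$. Conversely, van Handel \cite[Theorem~1.1]{vH} proved that a centered $X$ with $\|\langle v,X\rangle\|_{\psi_2}\le|v|$ for all $v$ belongs to $C_0\,\cC$, for a universal $C_0$. Every $K$-sub-Gaussian vector can therefore be written as
\begin{equation}\label{eq:vH}
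X=C_0K\,\Sigma^{1/2}X',\qquad X'\in\cC .
\end{equation}
Since our polynomials and seminorms are arbitrary, they absorb the linear map in \eqref{eq:vH}, and it suffices to study $\cC$.

Let $P$ be a polynomial on $\R^d$ with values in a seminormed space. For a symmetric matrix $U$ put $P_U:=\exp(\frac12\sum_{i,j}U_{ij}\partial_i\partial_j)P$, so that $P_V(x)=\E P(x+V^{1/2}G')$ when $V\succeq0$. Define the maximal function
\[
P^*(x):=\sup_{0\preceq V\preceq I}\|P_V(x)\| .
\]

\begin{theorem}[Sub-Gaussian comparison in every degree]\label{thm:comp}
Let $p,N\ge1$ be integers and let $q\ge1$.
\begin{enumerate}
\item[(a)] For every polynomial $P$ of degree at most $p$ with values in a seminormed space,
\[
\sup_{X\in\cC}\|P(X)\|_{L_q}\approx\|P^*(G)\|_{L_q}.
\]
\item[(b)] For every seminorm on $\Sym^p$,
\[
\sup_{X\in\cC}\Big\|\sum_{i=1}^N\big(X_i^{\otimes p}-\E X^{\otimes p}\big)\Big\|_{L_q}
\approx\max_{0\le a\le p/2}\ p^a\sup_V\Big\|\sum_{i=1}^N\eps_i\,V_i^a\odot G_i^{\otimes(p-2a)}\Big\|_{L_q}.
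\]
The supremum on the right is over random matrices $0\preceq V\preceq I$ coupled with $G$, and $(G_i,V_i)$ are independent copies of $(G,V)$. For $p=2$, both sides are comparable to
\begin{equation}\label{eq:p2}
\Big\|\sum_{i=1}^N\eps_iG_iG_i^\top\Big\|_{L_q}+\sup_{0\preceq B_1,\dots,B_N\preceq I}\Big\|\sum_{i=1}^N\eps_iB_i\Big\|_{L_q},
\end{equation}
where the matrices $B_i$ are deterministic.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For linear $P$, part (a) is Talagrand's theorem. For a symmetric matrix $A$ and a symmetric trilinear form $T$ it gives
\begin{align*}
\sup_{X\in\cC}\|\langle X,AX\rangle\|_{L_q}&\asymp\|A\|_{S_1}+q\|A\|_\op,\\
\sup_{X\in\cC}\|T(X,X,X)\|_{L_q}&\asymp\|T(G,G,G)\|_{L_q}+\big\|\,\|T(G,\cdot,\cdot)\|_{S_1}\big\|_{L_q}.
\end{align*}
\item From degree three on, $V$ must be allowed to depend on $G$. For $P=\sum_{j\le d}x_jy_jz_j$ on $\R^{3d}$ and $q=2$, the supremum has order $d$. Mixtures of centered Gaussian laws with covariances at most $I$ give only $O(\sqrt d)$.
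\item If the target is a Hilbert space, Cauchy--Schwarz and $|\Sigma^{1/2}V\Sigma^{1/2}|\le|\Sigma|$ remove the supremum over $V$. Part (a) and Gaussian hypercontractivity then give the polynomial moment bound of \cite{CS}. The term $a=p/2$ in (b) contains no Gaussian factor and exists only for even $p$. This is the form that the parity effect of \cite{CS} takes in a general norm.
\end{enumerate}
\end{remark}

The upper bounds come from an exact identity.

\begin{theorem}[Hermite representation]\label{thm:rep}
A random vector $X$ belongs to $\cC$ if and only if it can be coupled with $G$ and a random matrix $0\preceq Q\preceq I$ so that
\begin{equation}\label{eq:rep}
e^{\langle v,X\rangle}=\E\big[e^{\langle v,G\rangle-\langle v,Qv\rangle/2}\,\big|\,X\big]\qquad\text{for all }v\in\R^d.
\end{equation}
In that case $P(X)=\E[P_{-Q}(G)\mid X]$ for every polynomial $P$.
\end{theorem}

One coupling thus serves all degrees. For the tensor power $P(x)=x^{\otimes p}$,
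\begin{equation}\label{eq:heat}
P_U(x)=\sum_{0\le a\le p/2}c_{p,a}\,U^a\odot x^{\otimes(p-2a)},\qquad c_{p,a}:=\binom p{2a}(2a-1)!! .
\end{equation}
So $X^{\otimes p}$ is a conditional expectation of the Hermite tensor of $G$ with random covariance parameter $Q$.

\paragraph{Related work}
Lata\l a \cite{Lat} found two-sided moment bounds for Gaussian polynomials, and Adamczak and Wolff \cite{AW} extended the upper bounds under independence or functional inequalities. For general sub-Gaussian vectors, \cite{CS} bounds Hilbert-valued polynomials by the Frobenius norm of their coefficients. Wang \cite{Wang} bounds partition norms of the expected Hermite tensors of sub-Gaussian laws whose density relative to Gaussian measure is bounded. Diakonikolas, Hopkins, Pensia and Tiegel \cite{DHPT} proved that sub-Gaussian moment bounds have sum-of-squares proofs. Theorem~\ref{thm:rep} recovers this: for $X\in\cC$,
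\[
2^k(2k-1)!!\,|v|^{2k}-\E\langle v,X\rangle^{2k}
=\sum_{a}c_{2k,a}\,\E\Big[\big(|v|^{2a}-(-\langle v,Qv\rangle)^a\big)\langle v,G\rangle^{2k-2a}\Big],
\]
and every term on the right is a sum of squares in $v$.

\paragraph{Proof idea of Theorems~\ref{thm:comp} and~\ref{thm:rep}}
As in \cite{CS}, we start from the coupling of Hua, Song and Tudose \cite{HST}, under which $G-X$ is centered and uniformly log-concave given $X$. Such a vector is a stochastic integral with a bounded integrand; this was used in \cite{Song,HST} to write $X$ as a sum of three Gaussian vectors. We keep the quadratic variation $Q$ of that integral, and \eqref{eq:rep} is the exponential martingale identity. Polynomial extrapolation then replaces $P_{-Q}$ by $P_{tQ}$, $0\le t\le1$. The latter is realized by a sub-Gaussian vector, which is why the bounds are two-sided.

\subsection{Gaussian approximation in every norm}\label{sub:clt}

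Let $\cG$ be the centered Gaussian tensor with the same covariance as $X^{\otimes p}$. Let $\cG_\Sigma$ be the image under $(\Sigma^{1/2})^{\otimes p}$ of a standard Gaussian vector in $\Sym^p$. Set
\[
N_p:=\begin{cases}d\log(ed),&p=2,\\ d^{p-1},&p\ge3.\end{cases}
\]

\begin{theorem}[Gaussian approximation at the optimal sample size]\label{thm:clt}
Let $p\ge2$, and let $X\in\R^d$ be centered and $K$-sub-Gaussian with covariance $\Sigma$. If $N\ge N_p$, there is a coupling of $S_N$ and $\cG$ such that, for every seminorm on $\Sym^p$,
\begin{equation}\label{eq:clt}
\E\|S_N-\cG\|\lesssim_p\Big(\frac{N_p}N\Big)^{1/12}\big(\E\|\cG\|+K^p\,\E\|\cG_\Sigma\|\big).
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Suppose that $\Cov(\cG)\succeq\lambda\Cov(\cG_\Sigma)$. This holds with $\lambda=p!$ for Gaussian data, and with $\lambda=p!\,\delta^p$ if $X$ has an independent $\cN(0,\delta\Sigma)$ component. Then $\E\|\cG_\Sigma\|\le\lambda^{-1/2}\E\|\cG\|$. For fixed $p,K,\lambda$ we obtain
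\[
\E\Big\|\frac1N\sum_{i=1}^NX_i^{\otimes p}-\E X^{\otimes p}\Big\|=(1+o(1))\frac{\E\|\cG\|}{\sqrt N}\qquad\text{as }N/N_p\to\infty,
\]
uniformly over dimensions, distributions and norms. To leading order, the error then depends only on the moments of $X$ of orders $p$ and $2p$.
\item The thresholds are optimal for every $p\ge2$. If $N/N_p$ is held at any fixed value, the prefactor in \eqref{eq:clt} cannot be replaced by one that tends to zero as $d\to\infty$; see Subsection~\ref{sub:sharp}. We do not claim that the exponent $1/12$ is optimal.
\item The dimension can be replaced by the rank of $\Sigma$. It cannot be replaced by an effective rank, because the class of all seminorms is invariant under linear changes of variable.
\end{enumerate}
\end{remark}

\paragraph{Related work}
Mikulincer \cite{Mik} bounded the squared Wasserstein distance between the off-diagonal parts of $S_N$ and $\cG$ by a multiple of $d^{2p-1}/N$. His result covers unconditional uniformly log-concave laws and, up to logarithms, several classes of product laws. For those laws and for the Frobenius norm it gives a small relative error when $N\gg d^{p-1}$, at a better rate than \eqref{eq:clt}. Theorem~\ref{thm:clt} treats all norms and all sub-Gaussian laws.

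For standard Gaussian data, De and Kunisky \cite{DK} showed that the off-diagonal part converges in total variation at the threshold $d^{3p/2}$ for even $p$ and $d^p$ for odd $p$. Between $N_p$ and these thresholds, $S_N$ can be distinguished from $\cG$, but no norm detects the difference to leading order.

\paragraph{Proof idea of Theorem~\ref{thm:clt}}
We use martingale embeddings, which Eldan, Mikulincer and Zhai \cite{EMZ} brought to the high-dimensional central limit theorem. By Theorem~\ref{thm:rep}, $X^{\otimes p}$ is a conditional expectation of an ordinary Hermite tensor, plus a remainder of Frobenius norm about $L=d^{(p-1)/2}$. From this we construct a conditionally centered noise $W$ such that both $W$ and the sum of $W$ and the centered tensor are terminal values of martingales with quadratic variation at most $L^2I$. The covariance of $W$ is far smaller than $L^2I$, and this is what leads to the correct threshold.

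If the quadratic variations concentrate, then a block of the sum plus an independent Gaussian vector is nearly Gaussian. As in Zhai's argument \cite{Zhai}, the same Gaussian vector can be reused from block to block.

The matrix Bernstein inequality gives this concentration for $N\gg L^2\log d$. For $p\ge3$, the quadratic variations of two independent observations are nearly orthogonal, and Proposition~\ref{prop:matrix} uses this to remove the logarithm. That proposition is in the spirit of intrinsic freeness \cite{BBvH,BvH}. The universality bounds of \cite{BvH} require the summands to be smaller than the total fluctuation by a power of the logarithm, which fails at our threshold.

\section{Comparison of polynomials}\label{sec:comp}

\subsection{Proof of Theorem~\ref{thm:rep}}

The following definition isolates the one property of stochastic integrals that we need. Probability spaces are enlarged without further mention.

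\begin{definition}
A random vector $M$ is \emph{$L$-It\^o given $\xi$} if there is a random matrix $0\preceq Q\preceq L^2I$, called a \emph{bracket} of $M$, such that
\begin{equation}\label{eq:ito}
\E\big[e^{\langle v,M\rangle-\langle v,Qv\rangle/2}\,\big|\,\xi\big]=1\qquad\text{for all }v.
\end{equation}
If $\xi$ is constant, we say that $M$ is $L$-It\^o.
\end{definition}

Such a vector satisfies $\E[e^{\langle v,M\rangle}\mid\xi]\le e^{L^2|v|^2/2}$, so \eqref{eq:ito} can be expanded in powers of $v$. In particular $\E[M\mid\xi]=0$ and $\Cov(M)=\E Q$. The property depends only on the law of $(\xi,M)$, and $Q$ can be realized as a function of $(\xi,M)$ and an independent uniform variable. For a fixed matrix $A$, the vector $AM$ has bracket $AQA^\top$. The next lemma is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:ito}\leavevmode
\begin{enumerate}
\item[(i)] Let $M$ be $L$-It\^o given $\xi$, and let $M'$ be $L'$-It\^o given $\xi'$, where $(\xi,M)$ is a function of $\xi'$. Then $M+M'$ is $(L^2+L'^2)^{1/2}$-It\^o given $\xi$.
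\item[(ii)] If, given $\xi$, the vector $Y$ is an $L$-Lipschitz image of a standard Gaussian vector, then $Y-\E[Y\mid\xi]$ is $L$-It\^o given $\xi$.
\item[(iii)] If random vectors $(\xi_n,M_n)$ converge in law to $(\xi,M)$ and each $M_n$ is $L$-It\^o given $\xi_n$, then $M$ is $L$-It\^o given $\xi$.
\item[(iv)] Let $Q$ be a bracket of $M$, and let $(M',Q')$ be an independent copy of $(M,Q)$. For every matrix $U$ and integer $k\ge1$,
\[
\big\|\,|Q^{1/2}UQ'^{1/2}|\,\big\|_{L_{2k}}\le4k^2\,\|\langle M,UM'\rangle\|_{L_{2k}}.
\]
\end{enumerate}
\end{lemma}

We also use two known results.
\begin{enumerate}
\item[(F1)] \cite[Proposition~3.3]{HST} Let $X$ be centered and finitely supported, let $Y$ be a centered nondegenerate Gaussian vector, and suppose that $X\cx\theta Y$ for some $\theta\in(0,1)$. Then there is a coupling with $\E[Y\mid X]=X$ in which every conditional law of $Y$ given $X$ has a log-concave density relative to the law of $Y$.
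\item[(F2)] \cite{Caf} A probability measure with a log-concave density relative to $\cN(0,\sigma^2I)$ is a $\sigma$-Lipschitz image of the standard Gaussian measure.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Identity \eqref{eq:rep} says that $G-X$ is $1$-It\^o given $X$. Let $X\in\cC$. Choose finite $\sigma$-fields $\mathcal F_n$ increasing to $\sigma(X)$, and put $X^{(n)}=(1-\frac1n)\E[X\mid\mathcal F_n]$. Then $X^{(n)}\cx(1-\frac1n)G$ and $X^{(n)}\to X$ almost surely. By (F1), (F2) and Lemma~\ref{lem:ito}(ii), there is a coupling in which $G-X^{(n)}$ is $1$-It\^o given $X^{(n)}$. These couplings are tight, and Lemma~\ref{lem:ito}(iii) applies to a subsequential limit. This proves \eqref{eq:rep}.

Comparing Taylor coefficients in \eqref{eq:rep} gives $P(X)=\E[P_{-Q}(G)\mid X]$ for all monomials, hence for all polynomials. Conversely, the linear coefficient of \eqref{eq:rep} gives $X=\E[G\mid X]$, so $X\in\cC$.
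\end{proof}

\subsection{Proof of Theorem~\ref{thm:comp}}

\begin{lemma}\label{lem:extra}
Let $f$ be a polynomial of degree at most $n$ in one variable, with values in a seminormed space, such that $\|f(t)\|\le1$ on $[0,1]$. Then $\|f(t)\|\le6^n$ on $[-1,2]$, and every coefficient of $f$ has seminorm at most $6^n$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem we may assume that $f$ is real-valued. Bernstein's classical inequality for ellipses gives $|f(z)|\le(3+\sqrt8)^n$ for all complex $z$ with $|z|+|z-1|\le3$. This region contains $[-1,2]$ and the unit disc. Cauchy's estimate bounds the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
If $0\preceq V\preceq I$ and $G'$ is independent of $(G,V)$, then
\begin{equation}\label{eq:model}
Y:=2^{-1/2}\big(G+V^{1/2}G'\big)\in\cC .
\end{equation}
Indeed, adding the conditionally centered vector $2^{-1/2}(I-V)^{1/2}G''$, with $G''$ a further independent copy of $G$, produces a standard Gaussian vector. Also, $\cC$ is stable under multiplication by an independent random variable with values in $[0,1]$.

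\medskip\noindent\textbf{Part (a).}
The map $t\mapsto P_{tQ}(G)$ is a polynomial of degree at most $p/2$, bounded by $P^*(G)$ on $[0,1]$. Lemma~\ref{lem:extra} gives $\|P_{-Q}(G)\|\le6^{p/2}P^*(G)$. The upper bound now follows from Theorem~\ref{thm:rep} and Jensen's inequality.

For the lower bound, choose a measurable $V=V(G)$ attaining the supremum in $P^*(G)$, and let $Y$ be as in \eqref{eq:model}. Jensen's inequality and Lemma~\ref{lem:extra}, applied in $L_q$, give
\[
\|P^*(G)\|_{L_q}\le\|P(\sqrt2\,Y)\|_{L_q}\le6^p\sup_{0\le t\le1}\|P(tY)\|_{L_q}\le6^p\sup_{X\in\cC}\|P(X)\|_{L_q}.
\]

\medskip\noindent\textbf{Part (b).}
We have $e^{-p}p^a\le a!\le c_{p,a}\le2^pp^a$, so $p^a$ may be replaced by $c_{p,a}$. Let $\mathsf S$ be the left side of (b). Symmetrization, Theorem~\ref{thm:rep} and \eqref{eq:heat} give
\[
\Big\|\sum_i(X_i^{\otimes p}-\E X^{\otimes p})\Big\|_{L_q}\le2\Big\|\sum_i\eps_iX_i^{\otimes p}\Big\|_{L_q}
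\le2\sum_ac_{p,a}\Big\|\sum_i\eps_iQ_i^a\odot G_i^{\otimes(p-2a)}\Big\|_{L_q}.
\]
This is the upper bound.

For the lower bound, let $Y\in\cC$. The vectors $\frac12(1\pm\eps_i)Y_i$ have a common law in $\cC$, and the difference of their $p$-th tensor powers is $\eps_iY_i^{\otimes p}$. Hence $\|\sum_i\eps_iY_i^{\otimes p}\|_{L_q}\le2\mathsf S$. Apply this to \eqref{eq:model} with $tV$ in place of $V$, and integrate out the vectors $G_i'$. For $0\le t\le1$ we obtain
\[
\Big\|\sum_at^ac_{p,a}\sum_i\eps_iV_i^a\odot G_i^{\otimes(p-2a)}\Big\|_{L_q}\le2^{1+p/2}\,\mathsf S .
\]
Lemma~\ref{lem:extra} bounds each coefficient by $2\cdot12^{p/2}\,\mathsf S$.

Finally let $p=2$. Conditioning on the $V_i$ bounds $\|\sum_i\eps_iV_i\|_{L_q}$ by the supremum in \eqref{eq:p2}. Conversely, take $V=B_J$ with $J$ uniform on $\{1,\dots,N\}$. Keeping only the first occurrence of each index does not increase the $L_q$ norm of the signed sum. Each index occurs with the same probability, which is at least $1-e^{-1}$. Jensen's inequality therefore gives $\|\sum_i\eps_iV_i\|_{L_q}\ge(1-e^{-1})\|\sum_i\eps_iB_i\|_{L_q}$.
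\end{proof}

\section{Gaussian approximation in every norm}\label{sec:clt}

\subsection{Proof of Theorem~\ref{thm:clt}}

The proof has three ingredients. The first, proved in Subsection~\ref{sub:decomp}, constructs the noise.

\begin{proposition}[Smoothing a tensor power]\label{prop:decomp}
Let $p\ge2$, $u\ge1$, $X\cx G/2$ and $Z=X^{\otimes p}-\E X^{\otimes p}$. Put $L=C_p(d+u)^{(p-1)/2}$, with $C_p$ large enough. There are centered random tensors $\widetilde Z,W\in\Sym^p$, coupled with $Z$, such that:
\begin{enumerate}
\item[(a)] $\|\,|Z-\widetilde Z|\,\|_{L_2}\lesssim_pe^{-u/8}$;
\item[(b)] $W$ is $L$-It\^o given $\widetilde Z$, and $\widetilde Z+W$ is $L$-It\^o;
\item[(c)] $\Cov(W)\preceq C_p(I+\Cov(\widetilde Z))$;
\item[(d)] if $p\ge3$, $u\le d$ and $2\le q\le\sqrt d$, then for $M\in\{W,\widetilde Z+W\}$, an independent copy $M'$ of $M$, and every operator $U$ on $\Sym^p$ with $\|U\|_\op\le1$,
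\[
\|\langle M,UM'\rangle\|_{L_q}\lesssim_pq^p\,d^{-1/4}L^2 .
\]
\end{enumerate}
\end{proposition}

The second is proved in Subsection~\ref{sub:matrix}. Without hypothesis \eqref{eq:incoh}, the matrix Bernstein inequality gives $\sqrt{s\log d}+\log d$ in place of $\sqrt s$.

\begin{proposition}[Concentration for incoherent summands]\label{prop:matrix}
Let $\alpha\ge1$ and $d\ge d_0(\alpha)$. Let $A_1,A_2,\dots$ be independent copies of a random $D\times D$ matrix $0\preceq A\preceq I$. Suppose that $D,m\le d^\alpha$, that $m\,\E A\preceq sI$ with $1\le s\le\log^\alpha d$, and that
\begin{equation}\label{eq:incoh}
\Prob\big(\|A_1^{1/2}UA_2^{1/2}\|_\op>d^{-1/\alpha}\big)\le e^{-\log^6d}
\end{equation}
for every deterministic $U$ with $\|U\|_\op\le1$. Then, for a universal constant $C$,
\[
\Prob\Big(\Big\|\sum_{i=1}^m(A_i-\E A)\Big\|_\op>C\sqrt s\Big)\le d^{-\alpha}.
\]
\end{proposition}

The third is the usual completion of a martingale to a Gaussian vector; we prove it in Section~\ref{sec:aux}. Let $g$ be a standard Gaussian vector in the ambient Euclidean space. By Jensen's inequality, every seminorm satisfies
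\begin{equation}\label{eq:gauss}
\|x\|\le\sqrt{\pi/2}\,|x|\,\E\|g\|,\qquad\E\|B^{1/2}g\|\le\|B\|_\op^{1/2}\,\E\|g\|\quad(B\succeq0).
\end{equation}

\begin{lemma}\label{lem:complete}
Let $M$ be $L$-It\^o given $\xi$, with bracket $Q$, and let $(\xi_i,M_i,Q_i)_{i\le m}$ be independent copies of $(\xi,M,Q)$. For $t\ge L^2$ set
\[
B=m\Cov(M)+2tI,\qquad\delta=\Prob\Big(\Big\|\sum_i(Q_i-\E Q)\Big\|_\op>t\Big).
\]
There is $\Xi\sim\cN(0,B)$, independent of $(\xi_i)_{i\le m}$, such that for every seminorm
\[
\E\Big\|\Xi-\sum_iM_i\Big\|\lesssim\big(\sqrt t+\sqrt{\delta\tr B}\big)\,\E\|g\|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
All constants in this proof may depend on $p$. By \eqref{eq:vH}, it suffices to prove \eqref{eq:clt} for $X\cx G/2$, with $K^p\cG_\Sigma$ replaced by the standard Gaussian tensor $\cG_I$. Let $D=\dim\Sym^p\le d^p$, and set
\[
\varrho=\frac N{N_p},\qquad u=p\log(ed\varrho),\qquad k=\lceil\varrho^{1/6}\rceil,\qquad m=\Big\lceil\frac Nk\Big\rceil,\qquad t=C_1N_p\sqrt\varrho ,
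\]
where $C_1$ is a large constant. Note that $m\le2N_p\varrho^{5/6}$. Take $\widetilde Z,W,L$ from Proposition~\ref{prop:decomp}.

Let $\Omega=I+\Cov(\widetilde Z)$. In Steps 1 and 2 we replace $(\widetilde Z,W)$ by $(\Omega^{-1/2}\widetilde Z,\Omega^{-1/2}W)$. Since $\Omega^{-1/2}$ is a contraction, properties (b) and (d) are preserved. By (c), the covariances of $\widetilde Z$, $W$ and $\widetilde Z+W$ now have bounded operator norm.

\medskip\noindent\textbf{Step 1: Concentration of the brackets.}
Let $Q$ be the bracket of $W$ or of $\widetilde Z+W$ provided by (b), and let $Q_i$ be independent copies. We claim that $t\ge L^2$ and that
\begin{equation}\label{eq:bracket}
\Prob\Big(\Big\|\sum_{i\le m'}(Q_i-\E Q)\Big\|_\op>t\Big)\le\frac1{D\varrho}\qquad\text{for all }m'\le m.
\end{equation}
Let $d_1$ be a large constant. Suppose first that $p=2$, or $\varrho\ge\log^7(ed)$, or $d\le d_1$. We always have $L^2\lesssim d^{p-1}\log^{p-1}(e\varrho)$. In the first case $u\lesssim\log(ed)\log(e\varrho)$, and in the other two $u\lesssim\varrho^{1/7}$. Thus $L^2u\lesssim N_p\varrho^{1/6}$ in all three cases. Since $\E Q^2\preceq L^2\E Q$, the matrix Bernstein inequality \cite{Tropp} bounds the norm in \eqref{eq:bracket} by
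\[
C\big(L\sqrt{mu}+L^2u\big)\lesssim N_p\sqrt\varrho
\]
outside an event of probability $e^{-u}\le(D\varrho)^{-1}$.

It remains to treat $p\ge3$, $\varrho<\log^7(ed)$ and $d>d_1$. Then $u\le d$ and $L^2\asymp N_p$. Put $A=Q/L^2$ and $q=2\lceil\log^6d\rceil\le\sqrt d$. By Lemma~\ref{lem:ito}(iv) and property (d),
\[
\big\|\,|A_1^{1/2}UA_2^{1/2}|\,\big\|_{L_q}\lesssim q^{p+2}d^{-1/4}
\]
for every contraction $U$. Markov's inequality gives \eqref{eq:incoh} with $\alpha=p+8$. The other hypotheses of Proposition~\ref{prop:matrix} hold with $s=C\varrho$. That proposition bounds the norm in \eqref{eq:bracket} by $CL^2\sqrt\varrho$ outside an event of probability $d^{-\alpha}\le(D\varrho)^{-1}$. This proves the claim.

\medskip\noindent\textbf{Step 2: Replacing one block at a time.}
Let $\dd(\mu,\nu)$ be the infimum of all $\epsilon$ for which some coupling $(Y,Y')$ of $\mu$ and $\nu$ satisfies $\E\|Y-Y'\|\le\epsilon\,\E\|g\|$ for every seminorm. Gluing couplings shows that $\dd$ satisfies the triangle inequality. It does not increase when both laws are convolved with a third.

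Let $\mu$ be the law of $\widetilde Z$, and write $\Gamma=\Cov(\widetilde Z)$, $\Gamma'=\Cov(W)$ and $\gamma(B)=\cN(0,B)$. Since $\E[W\mid\widetilde Z]=0$, the covariance of $\widetilde Z+W$ is $\Gamma+\Gamma'$. Fix $m'\le m$. Apply Lemma~\ref{lem:complete} to $m'$ copies of $W$, given the corresponding copies of $\widetilde Z$, and then to the resulting copies of $\widetilde Z+W$. We obtain
\[
\Xi\sim\gamma(m'\Gamma'+2tI),\qquad\Xi'\sim\gamma(m'\Gamma+m'\Gamma'+2tI),
\]
with $\Xi$ independent of the $\widetilde Z_i$. In both applications $\delta\tr B\lesssim(m+t)/\varrho\lesssim t$ by \eqref{eq:bracket}. Therefore
\[
\E\Big\|\sum_i\widetilde Z_i+\Xi-\Xi'\Big\|\le\E\Big\|\Xi-\sum_iW_i\Big\|+\E\Big\|\sum_i(\widetilde Z_i+W_i)-\Xi'\Big\|\lesssim\sqrt t\,\E\|g\|.
\]
Put $B_0=m\Gamma'+2tI$ and convolve with $\gamma((m-m')\Gamma')$. This gives
\[
\dd\big(\mu^{*m'}*\gamma(B_0),\ \gamma(m'\Gamma)*\gamma(B_0)\big)\lesssim\sqrt t .
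\]
The factor $\gamma(B_0)$ appears on both sides, so it can be used again. Split the sample into $k$ blocks of size at most $m$, and replace them one at a time. By \eqref{eq:gauss}, inserting $\gamma(B_0)$ at the start and removing it at the end costs at most $2\|B_0\|_\op^{1/2}$. Hence
\begin{equation}\label{eq:chain}
\dd\big(\mu^{*N},\gamma(N\Gamma)\big)\lesssim k\sqrt t+\sqrt m\lesssim\sqrt N\,\varrho^{-1/12}.
\end{equation}

\medskip\noindent\textbf{Step 3: Completion of the proof.}
We return to the original $\widetilde Z$. Let $\widetilde S_N=N^{-1/2}\sum_i\widetilde Z_i$, and let $(\cG,\widetilde\cG)$ be centered and jointly Gaussian with the covariance of $(Z,\widetilde Z)$. By \eqref{eq:chain}, there is a coupling such that, for all seminorms,
\[
\E\|\widetilde S_N-\widetilde\cG\|\lesssim\varrho^{-1/12}\,\E\|\Omega^{1/2}g\|\le\varrho^{-1/12}\big(\E\|\widetilde\cG\|+\E\|\cG_I\|\big).
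\]
Both $\E|S_N-\widetilde S_N|^2$ and $\E|\cG-\widetilde\cG|^2$ equal $\E|Z-\widetilde Z|^2$. Property (a) and \eqref{eq:gauss} therefore give
\[
\E\|S_N-\widetilde S_N\|+\E\|\cG-\widetilde\cG\|\lesssim\varrho^{-1/4}\,\E\|\cG_I\|.
\]
Gluing the three couplings proves \eqref{eq:clt}.
\end{proof}

\subsection{Smoothing a tensor power}\label{sub:decomp}

We first treat bounded vectors. The noise in the next lemma is comparable to the vector itself in every direction.

\begin{lemma}\label{lem:tree}
Let $Y$ and $\xi$ be random vectors with $|Y|\le R$ and $\E[Y\mid\xi]=0$. On an extension of the probability space there is a vector $W'$ such that $W'$ is $2R$-It\^o given all the original variables, $Y+W'$ is $3R$-It\^o given $\xi$, and
\[
\|\langle v,W'\rangle\|_{L_q}\le2\sqrt q\,\|\langle v,Y\rangle\|_{L_q}\qquad\text{for all $v$ and all }q\ge2.
\]
\end{lemma}

\begin{proof}
We define vectors $Y_w$ indexed by finite words $w$ in the letters $\pm$, starting from $Y_\varnothing=Y$. Given $Y_w$, draw a fresh sign $\eps_w$ and a fresh sample $Y'$ from the law of $Y$ given $\xi$. Set $(Y_{w+},Y_{w-})=(Y_w,Y')$ if $\eps_w=1$, and $(Y_{w+},Y_{w-})=(Y',Y_w)$ otherwise. Let $\Delta_w=(Y_{w+}-Y_{w-})/2$. Then $|\Delta_w|\le R$ and $Y_w=\eps_w\Delta_w+(Y_{w+}+Y_{w-})/2$. Iterating, with $|w|$ the length of $w$,
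\begin{equation}\label{eq:tree}
Y=\sum_{|w|<k}2^{-|w|}\eps_w\Delta_w+2^{-k}\sum_{|w|=k}Y_w .
\end{equation}
Given $\xi$ and the signs, the vectors $(Y_w)_{|w|=k}$ are a rearrangement of $Y$ and the fresh samples. So, given $\xi$, they are i.i.d., centered, and independent of $(\eps_w)_{|w|<k}$. In particular, the last term of \eqref{eq:tree} tends to zero in $L_2$.

Take independent standard Gaussian variables $g_w$ and put $W'=\sqrt2\sum_w2^{-|w|}g_w\Delta_w$. Given everything except the $g_w$, this vector is Gaussian with covariance $2\sum_w4^{-|w|}\Delta_w\Delta_w^\top$. Since $\sum_w4^{-|w|}=2$, it is $2R$-It\^o. The moment bound follows from the triangle inequality in $L_{q/2}$.

By \eqref{eq:tree}, $Y+W'$ is the $L_2$ limit of
\[
M_k=\sum_{|w|<k}2^{-|w|}(\eps_w+\sqrt2g_w)\Delta_w .
\]
Relative to $\cN(0,4)$, the density of $\eps_w+\sqrt2g_w$ is proportional to $e^{-x^2/8}\cosh(x/2)$, which is log-concave. By (F2), this variable is a $2$-Lipschitz image of a standard Gaussian. Now reveal $\xi$ and $(Y_w)_{|w|=k}$, and then the pairs $(\eps_w,g_w)$ one at a time, longest words first. The vector $\Delta_w$ is known before $(\eps_w,g_w)$ is revealed, and that pair is independent of the past. By Lemma~\ref{lem:ito}(i) and (ii), $M_k$ is It\^o given $\xi$ with squared constant $\sum_w4^{-|w|}\cdot4R^2\le9R^2$. Lemma~\ref{lem:ito}(iii) concludes the proof.
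\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
All constants may depend on $p$. Replace $X$ by its conditional expectation given a sufficiently fine finite partition. This preserves $X\cx G/2$ and changes $Z$ by at most $e^{-u}$ in $L_2$. We may thus assume that $X$ is finitely supported.

\medskip\noindent\textbf{Step 1: The Hermite term and the remainder.}
Apply (F1) to $X$ and $G_1\sim\cN(0,I/2)$. Let $G_2\sim\cN(0,I/2)$ be independent of $(X,G_1)$, and put $G=G_1+G_2$. Then $\E[G\mid X]=X$. By (F2), given $X$, the vector $G$ is a $1$-Lipschitz image of a standard Gaussian vector in $\R^{2d}$. Hence \eqref{eq:rep} holds for this coupling, with some $0\preceq Q\preceq I$.

Let $H_j(x)=\E(x+\mathrm iG')^{\otimes j}$ be the Hermite tensor, which is $P_{-I}(x)$ for $P(x)=x^{\otimes j}$. It satisfies $|H_j(x)|\lesssim(|x|^2+d)^{j/2}$, and $\Cov(H_j(G))=j!\,I$ on $\Sym^j$ for $j\ge1$. Since $P_{-Q}=(P_{I-Q})_{-I}$, Theorem~\ref{thm:rep} and \eqref{eq:heat} give
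\[
b:=X^{\otimes p}-\E[H_p(G)\mid X]=\sum_{1\le a\le p/2}c_{p,a}\,\E\big[(I-Q)^a\odot H_{p-2a}(G)\,\big|\,X\big].
\]
We have $|(I-Q)^{\otimes a}|\le d^{a/2}$. Therefore, for $q\ge2$ and $v\in\Sym^p$,
\begin{equation}\label{eq:b}
\|\,|b|\,\|_{L_q}\lesssim(d+q)^{(p-1)/2},\qquad\|\langle v,b\rangle\|_{L_q}\lesssim d^{p/4}q^{p/2}|v| .
\end{equation}
For the second bound, apply Cauchy--Schwarz in the $2a$ indices of $(I-Q)^{\otimes a}$. What remains is the Frobenius norm of the contraction of $v$ with $H_{p-2a}(G)$. Its $L_q$ norm is at most $Cq^{p/2}|v|$ by hypercontractivity \cite[Theorem~5.10]{Jan}.

\medskip\noindent\textbf{Step 2: Truncation.}
Choose $\rho\asymp\sqrt{d+u}$ and $R\asymp(d+u)^{(p-1)/2}$ so that $\Prob(|G|>\rho)$ and $\Prob(|b|>R)$ are at most $e^{-(d+u)}$. This is possible by \eqref{eq:b}. Let $\pi$ be the metric projection onto the ball of radius $\rho$, and put
\[
\Phi=H_p\circ\pi,\qquad\widetilde b=b\,\one_{\{|b|\le R\}},\qquad\widetilde Z=\E[\Phi(G)\mid X]+\widetilde b-\E\big[\Phi(G)+\widetilde b\,\big].
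\]
The derivative of $H_p$ at $x$ in direction $y$ is the symmetrization of $p\,y\otimes H_{p-1}(x)$. So $\Phi$ is $CR$-Lipschitz, and $|\Phi|\lesssim(d+u)^{p/2}$. For $2\le q\le\max\{2,\sqrt d\}$, Cauchy--Schwarz gives
\[
\|\,|\Phi(G)-H_p(G)|\,\|_{L_q}+\|\,|b-\widetilde b|\,\|_{L_q}\lesssim(d+u)^{p/2}e^{-(d+u)/(2q)} .
\]
With $q=2$ this proves (a). The right side is bounded throughout this range of $q$, so hypercontractivity also gives
\begin{equation}\label{eq:Phi}
\|\langle v,\Phi(G)\rangle\|_{L_q}\lesssim q^{p/2}|v|.
\end{equation}

\medskip\noindent\textbf{Step 3: The noise.}
Write $\E[\widetilde b\mid G_1]=\beta_1(G_1)$ with $|\beta_1|\le R$. Given $G=y$, the law of $G_1$ is $\cN(y/2,I/4)$. Thus
\[
\E[\widetilde b\mid G]=\beta(G),\qquad\beta(y):=\E\,\beta_1\big((y+G')/2\big).
\]
The derivative of $\beta$ in direction $x$ is $\E[\langle x,G'\rangle\beta_1((y+G')/2)]$, so $\beta$ is $R$-Lipschitz. Apply Lemma~\ref{lem:tree} to $Y=\widetilde b-\beta(G)$ and $\xi=G$, and set
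\[
W=\big(\Phi(G)-\E[\Phi(G)\mid X]\big)+W' .
\]
Then
\[
\widetilde Z+W=\big((\Phi+\beta)(G)-\E(\Phi+\beta)(G)\big)+(Y+W').
\]
In each of these two sums, the first term is $CR$-It\^o by Lemma~\ref{lem:ito}(ii): given $X$ in the first sum, and unconditionally in the second. The last terms are $CR$-It\^o given $(X,G)$ and given $G$, respectively. Since $\widetilde Z$ is a function of $X$, Lemma~\ref{lem:ito}(i) proves (b).

By \eqref{eq:Phi} and the definition of $\widetilde Z$,
\[
\E\langle v,Y\rangle^2\le\Var\langle v,\widetilde b\rangle\lesssim\Var\langle v,\widetilde Z\rangle+|v|^2 .
\]
Together with \eqref{eq:Phi} and the moment bound of Lemma~\ref{lem:tree}, this proves (c).

\medskip\noindent\textbf{Step 4: Incoherence.}
For either choice of $M$ in (d), Lemma~\ref{lem:tree} gives
\[
\|\langle v,M\rangle\|_{L_q}\lesssim\sqrt q\,\big(\|\langle v,\Phi(G)\rangle\|_{L_q}+\|\langle v,\widetilde b\rangle\|_{L_q}\big).
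\]
Apply this conditionally to $M$ and then to $M'$. We find that $\|\langle M,UM'\rangle\|_{L_q}\lesssim q\max\|\langle T,UT'\rangle\|_{L_q}$, where $T,T'$ are independent and each has the law of $\Phi(G)$ or of $\widetilde b$. If one of them has the law of $\Phi(G)$, then \eqref{eq:Phi} bounds the last norm by $Cq^{p/2}d^{p/2}$. Otherwise \eqref{eq:b} bounds it by $Cq^{p/2}d^{p/4}R$. For $p\ge3$ and $u\le d$, both $d^{p/2}$ and $d^{p/4}R$ are at most $Cd^{-1/4}L^2$. This proves (d).
\end{proof}

\subsection{Concentration for incoherent summands}\label{sub:matrix}

We use the noncommutative Burkholder--Rosenthal inequality \cite{JX}, with the constant of order $q$ from \cite{Ran}, in the following form. If $\Delta_1,\dots,\Delta_m$ are symmetric $D\times D$ martingale differences and $q\ge\max\{2,\log(Dm)\}$, then
\begin{equation}\label{eq:BR}
\Big\|\,\Big\|\sum_i\Delta_i\Big\|_\op\Big\|_{L_q}\lesssim q\Big(\sum_i\big\|\,\|\E_{i-1}\Delta_i^2\|_\op\big\|_{L_{q/2}}\Big)^{1/2}+q\max_i\big\|\,\|\Delta_i\|_\op\big\|_{L_q}.
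\end{equation}
Steps 1 and 2 below use moments of order $\log\log d$ to show that a new summand is nearly orthogonal to the eigenspaces of the large eigenvalues of the sum. Step 3 uses this to rule out such eigenvalues.

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Asymptotic notation refers to $d\to\infty$ with $\alpha$ fixed. Put
\[
\ell=\log d,\qquad\eta=d^{-1/\alpha},\qquad\tau=8\sqrt s,\qquad n=2\lceil\alpha\ell\rceil,\qquad q=2\lceil\ell^3\rceil .
\]
Let $l_0$ be the least even integer with $3\cdot2^{-l_0}\le n^{-2}$, so $l_0=O(\log\ell)$. Let $T_j=\sum_{i\le j}\eps_iA_i$, and take $A$ independent of all the summands.

The matrix Chernoff bound \cite{Tropp} gives $\E\exp\|\sum_{i\le m}A_i\|_\op\le De^{2s}$. If $T$ is a signed sum of some of $A_1,\dots,A_m$ and $\Lambda=\max\{1,\|T\|_\op\}$, it follows that $\|\Lambda\|_{L_r}\lesssim s+r+\log D$ for $r\ge1$. In particular,
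\begin{equation}\label{eq:crude}
\|(2\Lambda)^{2l_0}\|_{L_q}\le e^{O(\log^2\ell)}=d^{o(1)} .
\end{equation}

\medskip\noindent\textbf{Step 1: Fluctuations of low powers.}
We claim that, for $j\le m$ and $l\le l_0$,
\begin{equation}\label{eq:fluct}
\Prob\big(\|A^{1/2}(T_j^l-\E T_j^l)A^{1/2}\|_\op>\sqrt\eta\big)\le e^{-\ell^3}.
\end{equation}
Fix $i\le j$ and set $T=T_j-\eps_iA_i$, $\Lambda=\max\{1,\|T\|_\op\}$, and
\[
F_i=A^{1/2}(T_j^l-T^l)A^{1/2},\qquad\zeta=\max_{0\le b\le l}\|A_i^{1/2}(T/\Lambda)^bA^{1/2}\|_\op\le1 .
\]
Since $T$ is independent of $(A_i,A)$, hypothesis \eqref{eq:incoh} gives $\Prob(\zeta>\eta)\le(l+1)e^{-\ell^6}$.

Expand $T_j^l=(T+\eps_iA_i)^l$, and in each word locate the first and last occurrences of $A_i$. This writes $F_i$ as a sum of fewer than $2^l$ terms of the form
\[
w=A^{1/2}T^aA_i^{1/2}\,J\,A_i^{1/2}T^bA^{1/2},\qquad\|J\|_\op\le\Lambda^{l-a-b}.
\]
Each term satisfies $ww^\top\preceq\Lambda^{2l}A^{1/2}(T/\Lambda)^a(\zeta^2A_i)(T/\Lambda)^aA^{1/2}$, and $\zeta^2A_i\preceq\eta^2A_i+\one_{\{\zeta>\eta\}}I$. Let $\E^{(i)}$ and $\Prob^{(i)}$ denote integration over $(\eps_i,A_i)$ only. We obtain
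\[
\|F_i\|_\op\le(2\Lambda)^l\zeta,\qquad\|\E^{(i)}F_i^2\|_\op\le(2\Lambda)^{2l}\Big(\frac{\eta^2s}m+\Prob^{(i)}(\zeta>\eta)\Big).
\]

Consider the Doob martingale of $A^{1/2}T_j^lA^{1/2}$ that starts with $A$ known and reveals one pair $(\eps_i,A_i)$ at a time. Its differences are $\Delta_i=\E_iF_i-\E_{i-1}F_i$, so $\E_{i-1}\Delta_i^2\preceq\E_{i-1}\E^{(i)}F_i^2$. For large $d$ we have $\Prob(\zeta>\eta)^{1/(2q)}\le\eta^2/m$. H\"older's inequality, \eqref{eq:crude} and \eqref{eq:BR} now show that the operator norm in \eqref{eq:fluct} has $L_q$ norm at most $\eta\,d^{o(1)}$. Markov's inequality proves \eqref{eq:fluct}.

\medskip\noindent\textbf{Step 2: Means of low powers.}
Let $\nu_l=\max_{j\le m}\|\E T_j^l\|_\op$, so $\nu_0=1$. Fix $j\le m$, and write
\[
T=T_{j-1},\qquad Y_l=A^{1/2}T^lA^{1/2},\qquad\overline Y_l=A^{1/2}(\E T^l)A^{1/2}.
\]
By exchangeability, $\E T_j^l=j\,\E[\eps_jA_jT_j^{l-1}]$ for $l\ge1$. Expanding the power and averaging over $\eps_j$ gives
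\begin{equation}\label{eq:words}
\E T_j^l=j\sum_{h\ge2\text{ even}}\ \sum_{l_1+\dots+l_h=l-h}\E\big[A^{1/2}Y_{l_1}\cdots Y_{l_{h-1}}A^{1/2}T^{l_h}\big],
\end{equation}
where the $l_r$ are nonnegative integers. There are at most $2^l$ terms.

Let $l\le l_0$. We claim that replacing every $Y$ by $\overline Y$ changes the right side of \eqref{eq:words} by $o(1)$ in operator norm. The exceptional events in \eqref{eq:fluct} contribute at most $e^{O(\ell\log\ell)-\ell^3}$. Outside these events, the product of the $Y$'s changes by at most $\sqrt\eta\,d^{o(1)}$, because $\|\overline Y_r\|_\op\le\nu_r\le\ell^{O(r)}$. Moreover, for unit vectors $x,y$, Cauchy--Schwarz and the independence of $A$ and $T$ give
\[
j\,\E\big[|A^{1/2}x|\,|A^{1/2}T^{l_h}y|\big]\le s\,\big(\E|T^{l_h}y|^2\big)^{1/2}\le d^{o(1)}.
\]
This proves the claim.

After the replacement, $T^{l_h}$ is independent of the other factors. Using Cauchy--Schwarz and $j\,\E A\preceq sI$ once more, we get for large $d$
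\[
\nu_l\le1+s\sum_{h\ge2}\ \sum_{l_1+\dots+l_h=l-h}\nu_{l_1}\cdots\nu_{l_h},\qquad1\le l\le l_0 .
\]
Put $f_r=\sum_{l\le r}\nu_l\tau^{-l}$, so $f_0=1$. If $r\le l_0$ and $f_{r-1}\le2$, then
\[
f_r\le1+\sum_{l\ge1}\tau^{-l}+s\sum_{h\ge2}(2/\tau)^h\le1+\tfrac17+\tfrac1{12}<2 .
\]
Hence $\nu_{l_0}\le2\tau^{l_0}$.

From now on take $j=m$, and let $\Pi$ be the spectral projection of $T=T_{m-1}$ onto the eigenvalues of modulus greater than $2\tau$. By \eqref{eq:fluct}, with probability at least $1-e^{-\ell^3}$,
\begin{equation}\label{eq:local}
\|\Pi A^{1/2}\|_\op^2\le(2\tau)^{-l_0}\|Y_{l_0}\|_\op\le3\cdot2^{-l_0}\le n^{-2}.
\end{equation}

\medskip\noindent\textbf{Step 3: The moment of order $n$.}
Taking traces in \eqref{eq:words} gives
\begin{equation}\label{eq:trace}
\E\tr T_m^n=m\sum_{h\ge2\text{ even}}\ \sum_{l_1+\dots+l_h=n-h}\E\tr(Y_{l_1}\cdots Y_{l_h}).
\end{equation}
The event on which \eqref{eq:local} fails contributes at most $e^{O(\ell^2)-\ell^3}\le\frac12$. Assume now that \eqref{eq:local} holds.

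Let $\Theta$ be obtained from $T$ by replacing each eigenvalue $\lambda$ with $\max\{|\lambda|,4\tau\}$. We use two standard facts. First, $-B\preceq B'\preceq B$ implies $\|B'\|_{S_r}\le\|B\|_{S_r}$. Second, Jensen's trace inequality gives
\[
\tr\big[(E^\top BE)^r\big]\le\|E\|_\op^{2(r-1)}\tr(E^\top B^rE)\qquad(B\succeq0,\ r\ge1).
\]
Put $k=n-h$. Taking $E=A^{1/2}$, $B=\Theta^l$ and $r=k/l$, we get
\[
\|Y_l\|_{S_{k/l}}\le(\tr A\Theta^k)^{l/k},\qquad1\le l\le k .
\]
If $l\le k/2$, this can be improved by splitting $T^l=T^l(I-\Pi)+\Pi T^l\Pi$. The first part lies between $\pm2^{-l}\Theta^l$. For the second part take $E=\Pi A^{1/2}$, which by \eqref{eq:local} gains a factor $n^{-2(1-l/k)}\le1/n$. Thus
\[
\|Y_l\|_{S_{k/l}}\le w_l\,(\tr A\Theta^k)^{l/k},\qquad w_l:=2^{-l}+\frac1n,\qquad0\le l\le k/2,
\]
where the case $l=0$ reads $\|A\|_\op\le w_0$.

In each term of \eqref{eq:trace}, all exponents except the largest are at most $k/2$, and the largest is determined by the others. Also $\sum_{l<n}w_l\le3$. H\"older's inequality for Schatten norms therefore yields
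\[
\sum_{l_1+\dots+l_h=k}|\tr(Y_{l_1}\cdots Y_{l_h})|\le h3^{h-1}\tr A\Theta^k\le\Big(\frac6{4\tau}\Big)^h\tr A\Theta^n .
\]
This also holds for $k=0$, since $\tr A^h\le\tr A$. By independence and Jensen's inequality,
\[
m\,\E\tr A\Theta^n\le s\,\E\tr\Theta^n\le s\big(\E\tr T_m^n+D(4\tau)^n\big).
\]
Since $s\sum_{h\ge2}(6/(4\tau))^h\le\frac12$, identity \eqref{eq:trace} gives $\E\tr T_m^n\le D(4\tau)^n+1$. By symmetrization and $n\ge\log D$, the $L_n$ norm of $\|\sum_i(A_i-\E A)\|_\op$ is at most $C\sqrt s$. Markov's inequality and $e^{-n}\le d^{-\alpha}$ complete the proof.
\end{proof}

\subsection{Sharpness of the thresholds}\label{sub:sharp}

In both examples, $\varrho>0$ is an arbitrary fixed number, $d\to\infty$, and $X$ is isotropic with $K\asymp1$.

\begin{example}[$p\ge3$]
Let $X$ be uniform on $\{\pm1\}^d$ and let $N\le\varrho d^{p-1}$. Let $\|T\|$ be the Euclidean norm of the $D'=\binom dp$ entries of $T$ with $i_1<\dots<i_p$. These entries of $\cG$ form a standard Gaussian vector, which lies in any given ball of radius $r\sqrt{D'}$ with probability at most $(r\sqrt e)^{D'}$. The tensor $S_N$ takes at most $2^{Nd}$ values. Taking $r=2^{-Nd/D'}/4$, we see that every coupling satisfies
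\[
\E\|S_N-\cG\|\ge\tfrac12r\sqrt{D'}\gtrsim e^{-C_p\varrho}\big(\E\|\cG\|+\E\|\cG_I\|\big).
\]
\end{example}

Far below the threshold, the approximation fails for every isotropic law with $K\asymp1$. Indeed, take $\|T\|=\sup_{|v|=1}|\langle T,v^{\otimes p}\rangle|$. A net argument gives $\E\|\cG\|+\E\|\cG_I\|\lesssim_p\sqrt d$, while a single summand gives $\E\|S_N\|\ge N^{-1/2}(d^{p/2}-C_p)$.

\begin{example}[$p=2$]
Let $d$ be a power of two, and let $h_1,\dots,h_d\in\{\pm1\}^d$ be the rows of a Hadamard matrix. Take $Y$, $\sigma$ and $J$ independent and uniform on $\{\pm1\}^d$, $\{\pm1\}$ and $\{1,\dots,d\}$. Define $X\in\R^{2d}$ by
\[
X(i)=Y(i),\qquad X(d+i)=\sigma h_J(i)Y(i),\qquad1\le i\le d.
\]
This vector is isotropic, and $K\asymp1$ because each half is uniform on the cube. Let $N=\lfloor\varrho\,d\log d\rfloor$ and
\[
\|T\|=\max_{j\le d}\Big|d^{-1/2}\sum_ih_j(i)\,T_{i,d+i}\Big|.
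\]
These $d$ functionals map $XX^\top$ to $\sqrt d\,\sigma e_J$, which is centered and isotropic. Hence
\[
\E\|\cG_I\|\le\E\|\cG\|=(1+o(1))\sqrt{2\log d},\qquad\|S_N\|=\sqrt{d/N}\,\Big\|\sum_{i\le N}\sigma_ie_{J_i}\Big\|_\infty .
\]

Let $\psi$ be the Legendre transform of $\cosh-1$, and choose $y>0$ with $\varrho\,\psi(y)=1$. Fix $\theta\in(0,1)$ and replace $N$ in the last sum by an independent Poisson variable $N'$ of mean $\theta N$. The coordinates become independent, with log-Laplace transform $\mu(\cosh\lambda-1)$, where $\mu=\theta N/d$. By Cram\'er's theorem, each exceeds $y\mu$ with probability $d^{-\theta+o(1)}$. So, with probability tending to one, the largest coordinate exceeds $y\mu$ and $N'\le N$. Adding the remaining $N-N'$ centered summands does not decrease the expected norm. Letting $\theta\uparrow1$, we obtain
\[
\liminf_{d\to\infty}\frac{\E\|S_N\|}{\E\|\cG\|}\ge y\sqrt{\frac\varrho2}=\frac y{\sqrt{2\psi(y)}}>1,
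\]
because $\psi(y)<y^2/2$. The logarithm in $N_2$ is therefore necessary, even for comparing expected norms.
\end{example}

\section{Auxiliary proofs}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:ito}]
(i) Realize the brackets $Q$ and $Q'$ using independent uniform variables. Then \eqref{eq:ito} holds for $(M',Q')$ given $(\xi',Q)$. Conditioning first on $(\xi',Q)$ shows that $Q+Q'$ is a bracket of $M+M'$.

(ii) Work given $\xi$, and write $Y=F(B_1)$ for a Brownian motion $B$ and an $L$-Lipschitz map $F$. Let $F_t(x)=\E F(x+B_{1-t})$. It\^o's formula gives $Y-\E[Y\mid\xi]=\int_0^1J_t\,dB_t$ with $J_t=\nabla F_t(B_t)$, and $\|J_t\|_\op\le L$. Take $Q=\int_0^1J_tJ_t^\top dt$. Then \eqref{eq:ito} holds by Novikov's criterion.

(iii) The brackets $Q_n$ are uniformly bounded, so $(\xi_n,M_n,Q_n)$ converges in law along a subsequence. The exponentials in \eqref{eq:ito} are bounded in $L_2$. Hence \eqref{eq:ito}, tested against bounded continuous functions of $\xi_n$, passes to the limit.

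(iv) Fix $v$, and put $x=\langle v,M\rangle$ and $y=\langle v,Qv\rangle$. We first show that
\begin{equation}\label{eq:BDG}
\|y\|_{L_k}\le2k\,\|x\|_{L_{2k}}^2 .
\end{equation}
Assume that $\|y\|_{L_k}>0$, and let $r=\|x\|_{L_{2k}}^2/\|y\|_{L_k}$. The coefficient of $\lambda^{2k}$ in $\E e^{\lambda x-\lambda^2y/2}$ vanishes. Isolating the term $\E y^k$ and applying H\"older's inequality gives
\[
\E y^k\le\sum_{j=1}^k\frac{2^jk!}{(k-j)!\,(2j)!}\,\E\big[x^{2j}y^{k-j}\big]\le\big(\cosh\sqrt{2kr}-1\big)\,\E y^k .
\]
Thus $\cosh\sqrt{2kr}\ge2$, which implies \eqref{eq:BDG}.

Now let $B\succeq0$ be deterministic, and apply \eqref{eq:BDG} conditionally with $v=B^{1/2}g$, where $g$ is an independent standard Gaussian vector. Jensen's inequality gives
\[
\|\tr(QB)\|_{L_k}\le2k\,\|\langle g,B^{1/2}M\rangle\|_{L_{2k}}^2\le4k^2\,\|\langle M,BM\rangle\|_{L_k}.
\]
Use this for $Q$ with $B=UQ'U^\top$, and then for $Q'$ with $B=U^\top MM^\top U$. We obtain
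\[
\|\tr(QUQ'U^\top)\|_{L_k}\le16k^4\,\|\langle M,UM'\rangle\|_{L_{2k}}^2,
\]
which is the square of the asserted inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $\chi_i$ be the indicator of the event $\sum_{j<i}Q_j\preceq B-L^2I$. The sequence $\chi_i$ is nonincreasing and $Q_i\preceq L^2I$, so $\sum_i\chi_iQ_i\preceq B$. With $g$ independent of everything else, set
\[
\Xi=\sum_i\chi_iM_i+\Big(B-\sum_i\chi_iQ_i\Big)^{1/2}g .
\]
Integrate first over $g$, and then over $(M_i,Q_i)$ for $i=m,\dots,1$. By \eqref{eq:ito},
\[
\E\big[e^{\langle v,\Xi\rangle}\,\big|\,\xi_1,\dots,\xi_m\big]=e^{\langle v,Bv\rangle/2}.
\]
So $\Xi$ has law $\cN(0,B)$ and is independent of the $\xi_i$.

Let $\mathcal A$ be the event $\|\sum_i(Q_i-\E Q)\|_\op\le t$. On $\mathcal A$ all the $\chi_i$ equal one, and $\Xi-\sum_iM_i$ is conditionally Gaussian with covariance at most $3tI$. On the complement, Cauchy--Schwarz gives
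\[
\E\Big[\Big|\Xi-\sum_iM_i\Big|\,\one_{\mathcal A^c}\Big]\le2\sqrt{\delta\tr B}.
\]
The two inequalities in \eqref{eq:gauss} complete the proof.
\end{proof}

\end{document}
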